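\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\R{{\mathbb R}}
\def\H{{\mathcal H}}
\def\F{{\mathcal F}}
\def\B{{\mathcal B}}
\def\Sc{{\mathcal S}}
\def\II{{\mathrm{II}}}
\def\e{\varepsilon}
\newcommand{\CVD}{\hfill $\rule{2.6mm}{2.6mm}$\medskip}
\newcommand{\PF}{\noindent{\bf Proof. }}

\title[Quasilinear boundary reactions]{Symmetry up to dimension eight for\\ quasilinear boundary phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the boundary reaction problem
$$
\left\{\begin{array}{ll}
{\rm div}\,(|\nabla u|^{p-2}\nabla u)=0 & \mbox{ on }\R^n\times(0,+\infty),\\
-|\nabla u|^{p-2}u_x=f(u) & \mbox{ on }\R^n\times\{0\},
\end{array}\right.
$$
where $p>2$ and $f$ is an odd bistable nonlinearity. We prove that minimizers depend on only one horizontal variable if $n\le7$. The same holds if $n\le 8$ for monotone solutions that connect the two phases. This establishes the conjecture of De Giorgi for this problem, in the form proved by Savin for the Laplacian. Both statements follow from a rigidity theorem valid in every dimension, whose proof rests on a Poincar\'e-type formula for the tilt of the level sets.
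\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the one-dimensional symmetry of solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
{\rm div}\,(|\nabla u|^{p-2}\nabla u)=0 & \mbox{ on }\R^n\times(0,+\infty),\\
-|\nabla u|^{p-2}u_x=f(u) & \mbox{ on }\R^n\times\{0\}.
\end{array}\right.
\end{equation}
Points are written $X=(y,x)$, with $y\in\R^n$ and $x\ge0$. The question, modeled on De Giorgi's conjecture for the Allen--Cahn equation, is whether monotone solutions depend on $y$ through a single linear function when $n\le8$.

For $p=2$, problem \eqref{eq} is an equation for $(-\Delta)^{1/2}$, and a weight $x^{1-2s}$ in the diffusion gives $(-\Delta)^s$; see \cite{CS}. In this linear setting, symmetry of monotone solutions was proved for $n=2$ in \cite{CSM,SV1}, for $n=3$ and $s\ge 1/2$ in \cite{CC}, and for $n=4$ and $s=1/2$ in \cite{FS}. Savin \cite{Sav2} reached $n\le8$ for $s\ge1/2$, assuming that the solution connects the two phases. For $s<1/2$ the answer depends on nonlocal minimal cones; see \cite{DSV} and the recent papers \cite{DSTV,Pal2}. For interior reactions, the corresponding theorem is due to Savin \cite{Sav1} for the Laplacian, and to Valdinoci, Sciunzi and Savin \cite{VSS} for the $p$-Laplacian. For the classical Allen--Cahn equation, the assumption on the limits has lately been removed, in \cite{CFFFS,LLW} for $n=4$ and in the preprint \cite{OAI} for $n\le 8$.

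Much less is known when the diffusion is quasilinear and the reaction is on the boundary. There is then no representation of the boundary operator by a kernel, and the equation degenerates at critical points. Sire and Valdinoci \cite{SV2} introduced the symmetry problem for a large class of such operators, with the $p$-Laplacian as a main example, and solved it for stable solutions when $n=2$. Our goal is to pass from $n=2$ to the full range of Savin's theorem.

We work under the following assumptions, denoted $(S)$:
\begin{itemize}
\item $p>2$ and $n\ge2$;
\item $f=-W'$, where $W\in C^3(\R)$ is even and nonnegative;
\item $W(1)=0<W''(1)$, and $W'<0$ on $(0,1)$.
\end{itemize}
The models are $f(u)=u-u^3$ and $f(u)=\sin(\pi u)$. Solutions are understood in the weak sense and always satisfy $|u|\le1$.

We denote by $B_R(y)$ the balls of $\R^n$, and by $B_R^+(y)$ the half-ball of $\R^n\times[0,+\infty)$ centered at $(y,0)$, including its flat part. The center is omitted when it is the origin. The energy in a set $A$ is
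$$ J(u;A):=\frac1p\int_A|\nabla u|^p\,dX+\int_{A\cap\{x=0\}}W(u)\,dy .$$
A solution $u$ is a \emph{minimizer} if $J(u;B_R^+)\le J(v;B_R^+)$ for every $R$ and every $v$ such that $u-v\in W^{1,p}$ has compact support in $B_R^+$.

We say that a minimizer is \emph{flat at infinity} if, for all sequences $y_j\in\R^n$ and $R_j\to+\infty$, every $L^1_{\rm loc}$ limit of the functions $y\mapsto u(y_j+R_jy,0)$ is either constant or of the form ${\rm sign}(e\cdot y-c)$. No rate of convergence is required, and $e$ may depend on the sequences.

Our first result holds in every dimension.

\begin{thm}\label{FLAT}
Assume $(S)$, and let $u$ be a minimizer that is flat at infinity. Then either $u\equiv\pm1$, or there exist $\omega\in{\rm S}^{n-1}$ and $u_o:\R\times[0,+\infty)\to(-1,1)$, with positive derivative in its first variable, such that
\begin{equation}\label{1D}
u(y,x)=u_o(\omega\cdot y,x)\qquad\mbox{for all }(y,x).
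\end{equation}
\end{thm}

The second result is the symmetry theorem.

\begin{thm}\label{SYM}
Assume $(S)$, and let $u\not\equiv\pm1$ be a solution of \eqref{eq}. Then \eqref{1D} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n\le7$ and $u$ is a minimizer;
\item[(ii)] $n\le8$, $\partial_{y_n}u>0$ in $\R^n\times[0,+\infty)$, and
\begin{equation}\label{LIM}
\lim_{y_n\to\pm\infty}u(y',y_n,0)=\pm1\qquad\mbox{for every }y'\in\R^{n-1};
\end{equation}
\item[(iii)] $n$ is arbitrary, $u$ is a minimizer, and $\{u(\cdot,0)=0\}$ lies within bounded distance of the graph of a Lipschitz function.
\end{itemize}
\end{thm}

The direction $\omega$ does not depend on $x$, and no regularity or nondegeneracy of minimizers is assumed. We do not treat weights, the range $p<2$ or the mean curvature operator, all of which are allowed in \cite{SV2} for $n=2$. See Section~\ref{COMM} for further comments.

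The proofs in \cite{Sav1,VSS,Sav2} improve the flatness of the level sets by means of barriers built on the one-dimensional solution. We argue instead with the unit vector $\nu=\nabla_yu/|\nabla_yu|$. Stability bounds $\nabla\nu$ in terms of $\nu-e$, for every fixed direction $e$ (Lemma~\ref{CACC}). This refines the geometric Poincar\'e formula of \cite{SZ,SV2}, in the way that the tilt inequality of Schoen and Simon \cite{SS} refines the stability inequality for minimal surfaces. If $\nu$ were not constant, a blow-up of $\nu-e$ would give a nonconstant harmonic function of logarithmic growth on $\R^{n-1}$. A harmonic blow-up of this general kind is also the basis of Wang's proof \cite{Wang} of Savin's theorem.

Two difficulties are specific to \eqref{eq}. First, $u$ does not approach $\pm1$ away from the interface, and its gradient decays only like the inverse of the distance. The tilt in this large region has to be negligible compared with a quantity that may tend to zero arbitrarily fast. We obtain this from an estimate of Agmon type \cite{Ag} and a Liouville theorem. Second, the equation may degenerate near the interface. We show that each unit ball where this happens carries a definite amount of $\nabla\nu$, so that such balls are too few to matter.

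Section~\ref{EN} contains the variational estimates, and Section~\ref{FAR} describes $u$ away from the interface. The inequalities for the tilt are in Section~\ref{TILT}. The two theorems are proved in Sections~\ref{PFLAT} and~\ref{PSYM}.

\section{Some energy bounds and the limit interface}\label{EN}

We first recall some standard facts. By \cite{Lie}, bounded $p$-harmonic functions satisfy local $C^{1,\beta}$ estimates up to a flat boundary, both for $C^{1,\beta}$ Dirichlet data and for a flux that is a H\"older function of $u$. Hence the solutions of \eqref{eq} are bounded in $C^{1,\beta}$ by a constant depending only on $n$, $p$ and $W$. In particular, the class of minimizers is compact in $C^1_{\rm loc}$. Where $\nabla u\ne0$, Schauder theory gives $C^{2,\beta}$ estimates up to $\{x=0\}$. The strong maximum principle and Hopf's lemma \cite{Vaz} show that either $u\equiv\pm1$ or $|u|<1$ everywhere.

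Adding a horizontal variable preserves both minimality and flatness at infinity. So we may assume $n\ge3$.

Let $u$ be a minimizer, and let $|v|\le 1$, with $v=-1$ outside a compact subset of $B_R^+$. Comparing $u$ with $\max\{u,v\}$ gives
\begin{equation}\label{MIN}
J(\min\{u,v\};B_R^+)\le J(v;B_R^+).
\end{equation}

We also use $J$ for functions $V(s,x)$ on the half-plane $\R\times[0,+\infty)$. Let $\mathcal A$ be the class of such functions with $|V|\le1$, $J(V)<+\infty$ and $V(s,0)\to\pm1$ as $s\to\pm\infty$. Set $c_0:=\inf_{\mathcal A}J$. The function
$$\Theta(s,x):=\frac2\pi\arctan\frac sx$$
is $p$-harmonic and has finite energy outside the unit half-disc, since $p>2$.

Fix closed intervals $I_\pm\subset[-1,1]$, with endpoint $\pm1$, on which $W''\ge W''(1)/2$. Morrey's inequality shows that $c_0>0$. It also shows that, if $t\ge1$ and the energy of $V$ in the half-annulus $A_t:=\{t<|(s,x)|<2t,\ x\ge0\}$ is small enough, then on each of the two boundary segments of $A_t$ the trace of $V$ stays in $I_+$ or stays in $I_-$.

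Suppose that the traces of $V_1$ and $V_2$ lie in the same interval on each segment. Interpolating with a radial cutoff, and using the convexity of $W$ on $I_\pm$, we obtain a function $V$ equal to $V_1$ inside and to $V_2$ outside $A_t$, with
\begin{equation}\label{GLUE}
J(V;A_t)\le C\big(J(V_1;A_t)+J(V_2;A_t)+t^{2-p}\big).
\end{equation}
In particular, $c_0$ is also the infimum over those $V\in\mathcal A$ that equal $\Theta$ outside a bounded set.

Take such a $V$ and a bounded smooth open set $F\subset\R^n$. Let $d_R$ be the signed distance from $\partial(RF)$, positive inside, and let $0\le\zeta\le1$ be a compactly supported cutoff equal to $1$ near $\overline F\times\{0\}$. Define
$$ v_R(X):=-1+\zeta(X/R)\big(1+V(d_R(y),x)\big).$$
At distance at least $\e R$ from $\partial(RF)\times\{0\}$, the energy of $v_R$ is at most $C_\e R^{n+1-p}=o(R^{n-1})$. The coarea formula then gives
\begin{equation}\label{REC}
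\lim_{R\to+\infty}R^{1-n}J(v_R)=J(V)\,{\rm Per}(F).
\end{equation}

\begin{lemma}\label{UP}
Every minimizer satisfies $J(u;B_R^+)\le CR^{n-1}$ for $R\ge1$.
\end{lemma}

\PF Let $F=B_3$ and let $R$ be large. Let $v$ be the maximum of $v_R$ and of a $2/R$-Lipschitz function equal to $1$ in $B_R^+$ and to $-1$ outside $B_{2R}^+$. Then $v$ has the same trace as $v_R$, so $J(v)\le CR^{n-1}$. Since $v=1$ in $B_R^+$, the claim follows from \eqref{MIN}.\CVD

The next estimate follows the method of \cite{CCor,SaV}.

\begin{lemma}\label{DENS}
For every $t\in(-1,1)$ there are $c,R_0>0$ with the following property. If $u$ is a minimizer and $u(0,0)\ge t$, then
$$|\{u(\cdot,0)>0\}\cap B_R|\ge cR^n\qquad\mbox{for }R\ge R_0.$$
The same holds for $-u$.
\end{lemma}

\PF Fix $\theta\in I_-$ with $-1<\theta<\min\{t,0\}$, and set $M(R):=|\{u(\cdot,0)>\theta\}\cap B_R|$. By the Lipschitz bound, $M(1)\ge c$.

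Let $\psi$ be smooth and nonincreasing, with $\psi=2$ on $(-\infty,0]$ and $\psi(s)=s^{1-p}$ for $s\ge1$. For $R\ge K\ge1$, set
$$d(y):=\frac{R^2-|y|^2}{2R},\qquad v_0:=-1+\psi(d/K).$$
Let $v$ be $p$-harmonic in $B_{2R}^+$, equal to $v_0$ on the flat part and to $1$ on the curved part, and extend it by $1$. The boundary gradient estimate at scale $K+d(y)$ gives $|\nabla v(y,0)|\le C/(K+d)$ for $|y|\le R$, with $C$ independent of $K$.

Put $w:=(u-v)_+$, and compare $u$ with $\min\{u,v\}$. By the convexity of $|\cdot|^p$ and the equation for $v$,
$$\int_{\{u(\cdot,0)>v_0\}}\big(W(u)-W(v_0)\big)\,dy\le C\int_{B_R}(K+d)^{1-p}\,w\,dy .$$
Where $v_0<u\le\theta$, we have
$$W(u)-W(v_0)\ge W'(v_0)\,w\ge cK^{p-1}(K+d)^{1-p}\,w.$$
So, if $K$ is fixed large, these points can be dropped from both sides. Moreover, $W(v_0)\le C(1+d)^{1-p}$, and $d\le C$ wherever $v_0>\theta$. Therefore
$$\int_{B_R\cap\{u(\cdot,0)>\theta\}}W(u)\le C\,I(R),$$
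where
$$ I(R):=\int_{B_R\cap\{u(\cdot,0)>\theta\}}(1+R-|y|)^{1-p}\,dy .$$
In particular, $|\{\theta<u(\cdot,0)\le0\}\cap B_R|\le CI(R)$.

Let $\Phi$ be Lipschitz, with $\Phi=0$ below $\theta$ and $\Phi=1$ above $0$. Let $\eta$ be a cutoff between $B_{R-1}$ and $B_R$. Since $u$ is Lipschitz, the gradient of $\eta\,\Phi(u(\cdot,0))$ has $L^1$ norm at most $CI(R)$. The Sobolev inequality and $M(1)\ge c$ then give $M(R-1)^{1-1/n}\le CI(R)$.

We integrate over $R\in(r+1,2r)$. As $(1+s)^{1-p}$ is integrable on $(0,+\infty)$, we get $rM(r)^{1-1/n}\le CM(2r)$ for large $r$. Iterating, $M(r)\ge cr^n$. Finally, $|\{\theta<u(\cdot,0)\le0\}\cap B_r|\le Cr^{n-1}$ by Lemma~\ref{UP}.\CVD

The slicing argument below is of the type used for line tension models in \cite{ABS,Pal1}.

\begin{lemma}\label{BD}
Let $u_j$ be minimizers and let $R_j\to+\infty$. Up to a subsequence, $u_j(R_jy,0)$ converges to $\chi_E-\chi_{\R^n\setminus E}$ in $L^1_{\rm loc}$, and locally uniformly off $\partial E$, where $E$ minimizes the perimeter in $\R^n$. If $u_j(0,0)=0$, then $0\in\partial E$.
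\end{lemma}

\PF By Lemma~\ref{UP}, $|\{|u_j(\cdot,0)|<1/2\}\cap B_R|\le CR^{n-1}$. So the rescaled traces, truncated at $\pm1/2$, are bounded in $BV_{\rm loc}$. Their moduli before truncation tend to $1$ in measure. This gives the $L^1_{\rm loc}$ convergence. The uniform convergence and the last claim follow from Lemma~\ref{DENS}.

Let now $|v_j|\le1$, and suppose that $v_j(R_jy,0)\to\chi_G-\chi_{\R^n\setminus G}$ in $L^1_{\rm loc}$, where $G$ has finite perimeter. We claim that
\begin{equation}\label{LSC}
\liminf_{j\to+\infty} R_j^{1-n}J(v_j)\ge c_0\,{\rm Per}(G).
\end{equation}
Fix a direction $e$ and restrict $v_j$ to the vertical half-planes over the lines parallel to $e$. Along a subsequence, the traces converge on almost every line.

Consider a jump point of $G$ on such a line, and $N$ consecutive small dyadic annuli around it that contain no other jump. If the energy of the slice stays bounded, then one of these annuli, dilated by $R_j$, carries energy at most $C/N$. For large $N$ and $j$, the trace on its two segments lies in the intervals $I_\pm$ prescribed by $G$. Gluing to $\pm\Theta$ by \eqref{GLUE}, we find that the energy near the jump is at least $c_0-C/N-o(1)$.

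By Fatou's lemma, the normalized energy over $R_jA$, for $A\subset\R^n$ open, has lower limit at least $c_0\int_{A\cap\partial^*G}|\nu_G\cdot e|\,d\H^{n-1}$. Summing over disjoint open sets, with a suitable $e$ for each, gives \eqref{LSC}.

We apply \eqref{LSC} to $\min\{u_j,v_{R_j}\}$. By \eqref{MIN} and \eqref{REC},
$${\rm Per}(E\cap F)\le{\rm Per}(F)$$
for every bounded smooth $F$, and hence for every bounded $F$ of finite perimeter. The same holds for the complement of $E$.

Let $E'$ differ from $E$ in a compact subset of a ball $B$. Taking $F=(E\cup E')\cap B$ gives ${\rm Per}(E;B)\le{\rm Per}(E\cup E';B)$. Similarly, ${\rm Per}(E;B)\le{\rm Per}(E\cap E';B)$. By submodularity, ${\rm Per}(E;B)\le{\rm Per}(E';B)$.\CVD

\section{The solution away from the interface}\label{FAR}

From now until the end of Section~\ref{PFLAT}, we fix a minimizer, different from $\pm1$, that is flat at infinity. Let $\F$ be the $C^1_{\rm loc}$ closure of its images under the rigid motions of the variable $y$. By a diagonal argument, the limits in Lemma~\ref{BD} of sequences in $\F$ are half-spaces or trivial. All constants below are uniform over $\F$.

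For $u\in\F$, set
$$\Gamma:=\{y:u(y,0)=0\},\qquad D(X):={\rm dist}\,(X,\Gamma\times\{0\}).$$
By Lemma~\ref{DENS}, $|u(y,0)|\to1$ uniformly as $D(y,0)\to+\infty$. If $\Gamma$ is empty, the trace is $\pm1$, and then $u\equiv\pm1$ by odd reflection and Liouville's theorem. We only consider those $u\in\F$ for which $\Gamma\ne\emptyset$.

We write $\Pi:=\{y_n=x=0\}$ and identify it with $\R^{n-1}$.

\begin{lemma}\label{TAIL}
Let $u_j\in\F$ and $R_j\to+\infty$, with ${\rm dist}\,(0,\Gamma(u_j))=o(R_j)$. Up to a subsequence and a rotation, $R_j^{-1}\Gamma(u_j)\to\{y_n=0\}$ locally in the Hausdorff distance, and
$$u_j(R_jX)\to\Theta(y_n,x)\qquad\mbox{in }C^1_{\rm loc}(\{x\ge0\}\setminus\Pi).$$
\end{lemma}

\PF By Lemma~\ref{BD}, we may assume that the rescaled traces converge to ${\rm sign}\,y_n$, locally uniformly off $\{y_n=0\}$. This proves the first claim. By interior estimates and radial barriers, $u_j(R_j\,\cdot)$ converges locally uniformly in $\{x\ge0\}\setminus\Pi$ to a $p$-harmonic function $U$, with $|U|\le1$ and $|U-{\rm sign}\,y_n|\le Cx/|y_n|$.

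We show that $U=\Theta$. Suppose that $m:=\sup\,(U-\Theta(y_n+t,x))>0$ for some $t>0$. The last bound forces $x\ge c(t+|y_n|)$ along a maximizing sequence. After translating in $y'$ and dilating, we obtain a $p$-harmonic function $U_\infty\le1$ that touches a translate of $\Theta+m$ at an interior point. Since $\nabla\Theta\ne0$, the strong comparison principle makes them equal, which contradicts $U_\infty\le1$. Hence $U\le\Theta$, and $U\ge\Theta$ follows in the same way.

It remains to prove the convergence of the gradients at points $(Y_j,x_j)\to(Y,0)$, say with $Y_n>0$. Set
$$v_j:=1-u_j(R_j\,\cdot),\qquad \lambda_j:=W''(1)R_j^{p-1},\qquad\sigma:=\frac{2}{\pi Y_n}.$$
On the boundary near $Y$ we have
\begin{equation}\label{ROB}
|\nabla v_j|^{p-2}\partial_xv_j=R_j^{p-1}f(1-v_j)=(1+o(1))\lambda_jv_j .
\end{equation}
For small $\eta>0$, consider
$$\varphi_j^\pm:=(\sigma\pm\eta)x+\frac{(\sigma\pm2\eta)^{p-1}}{\lambda_j}\pm\big(|y-Y_j|^2-nx^2\big).$$
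Let $r=r(\eta)$ be small. Then $\pm\Delta_p\varphi_j^\pm<0$ in $B_r^+(Y_j)$. For large $j$ we also have $\varphi_j^-<v_j<\varphi_j^+$ on the curved boundary, because $1-\Theta=\sigma x+O(rx)$ there.

So a positive maximum of $v_j-\varphi_j^+$ would be attained on the flat part. At that point $|\nabla_yv_j|\le2r$, $\partial_xv_j\le\sigma+\eta$ and $\lambda_jv_j>(\sigma+2\eta)^{p-1}$, which contradicts \eqref{ROB}. The same argument applies to $\varphi_j^--v_j$. With $\ell_j:=\sigma^{p-1}/\lambda_j$, we have shown that
$$|v_j-\sigma x-\ell_j|\le C\eta\,(x+\ell_j)+n|X-(Y_j,0)|^2\qquad\mbox{in }B_r^+(Y_j).$$

Let $t_j:=x_j+\ell_j\to0$. Since $\eta$ is arbitrary, the functions $t_j^{-1}v_j((Y_j,0)+t_jX)$ converge locally uniformly, along a subsequence, to $\sigma x+{\rm const}$. If $t_j/\ell_j$ is bounded, their boundary flux is a uniformly Lipschitz function of their value, and we use the boundary $C^{1,\beta}$ estimate. If $t_j/\ell_j\to+\infty$, then $x_j/t_j\to1$, and we use the interior estimate. In both cases $\nabla v_j(Y_j,x_j)\to(0,\sigma)=-\nabla\Theta(Y_n,0)$.\CVD

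We apply the lemma with $R=D(X)$, taking as origin a point of $\Gamma$ nearest to $X$. This gives, uniformly as $D\to+\infty$,
\begin{equation}\label{GRAD}
D\,|\nabla u|\to\frac2\pi\qquad\mbox{and}\qquad \frac{\nabla u}{|\nabla u|}\cdot\nabla D\to0\quad\mbox{a.e.}
\end{equation}
By the boundary condition, $W(u(y,0))\le Cf(u(y,0))^2\le CD^{2-2p}$ for large $D$.

For $y\in\Gamma$ and $t\ge1$, we have $\int_{B_t(y)}W(u)\ge ct^{n-1}$. This follows from Lemma~\ref{DENS}, the Lipschitz bound, and the $L^1$ Poincar\'e inequality for the trace truncated at $\pm1/2$. By Lemma~\ref{UP}, for $1\le t\le r$, the part of $\Gamma$ in a ball of radius $r$ is then covered by $C(r/t)^{n-1}$ balls of radius $t$. Summing \eqref{GRAD} over dyadic values of $D$, we obtain
\begin{equation}\label{TW}
\int_{B_r^+(y)\cap\{D\ge K\}}|\nabla u|^p\le CK^{2-p}r^{n-1}\qquad(y\in\Gamma,\ r,K\ge1).
\end{equation}

We have no information on the regularity of $\Gamma$. We replace it by a level set at a large fixed height $h$:
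$$\Sigma:=\{y\in\R^n:u(y,h)=0\}.$$
Given a small $\e_*>0$, Lemma~\ref{TAIL} gives the following properties for all large $h$.
\begin{itemize}
\item[$(\Sigma1)$] $\Sigma$ is a smooth hypersurface at Hausdorff distance at most $h$ from $\Gamma$. For $y\in\Sigma$, we have $|\nabla_yu|\ge c/h$ in the ball of radius $h/2$ about $(y,h)$, and $\Sigma\cap B_{4h}(y)$ is a single graph with slope at most $\e_*/4$.
\item[$(\Sigma2)$] For $y\in\Sigma$ and $r>0$, the set $\Sigma\cap B_{4r}(y)$ lies within distance $\e_*r$ of a hyperplane through $y$. The function $u(\cdot,h)$ has opposite signs on the two sides of this slab.
\item[$(\Sigma3)$] For $y\in\Sigma$ and $r>0$, we have $cr^{n-1}\le\H^{n-1}(\Sigma\cap B_r(y))\le Cr^{n-1}$.
\end{itemize}
Here $(\Sigma2)$ follows from Lemma~\ref{TAIL} with $R=r$ if $r\ge h$, and from $(\Sigma1)$ otherwise. The lower bound in $(\Sigma3)$ follows by projection, and the upper bound from $(\Sigma1)$ and the covering with $t=h$. In particular, the constants in $(\Sigma3)$ do not depend on $\e_*$ or $h$.

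We fix $\e_*$ small in terms of these constants, and then we fix $h$. From now on, constants may depend on $h$. We denote by $N$ the unit normal $\nabla_yu/|\nabla_yu|$ of $\Sigma$, and by $\II$ its second fundamental form.

\section{Poincar\'e-type formulas for the tilt}\label{TILT}

Write $u_i:=\partial_{y_i}u$, $a:=|\nabla u|^{p-2}$ and $z:=|\nabla_yu|$. On $O:=\{z>0\}$, define
$$\nu:=\frac{\nabla_yu}{z},\qquad\rho:=az^2,\qquad\Sc:=\rho\,|\nabla\nu|^2 .$$
Integrals containing $\rho$ or $\Sc$ are taken over $O$. By Lemma~\ref{UP}, $(\Sigma1)$ and $(\Sigma3)$,
\begin{equation}\label{MASS}
cr^{n-1}\le\int_{B_r^+(y)}\rho\le Cr^{n-1}\qquad(y\in\Sigma,\ r\ge4h).
\end{equation}
The second variation of the energy is
$$Q(\xi,\varphi):=\int\B\nabla\xi\cdot\nabla\varphi\,dX-\int_{\{x=0\}}f'(u)\,\xi\varphi\,dy,$$
where
$$\B:=a\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).$$
Note that $aI\le\B\le(p-1)aI$. For Lipschitz $\varphi$ with compact support in $\{\nabla u\ne0\}$, we have $Q(u_i,\varphi)=0$ and $Q(\varphi,\varphi)\ge0$.

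\begin{lemma}\label{CACC}
For every unit vector $e\in\R^n$ and every compactly supported Lipschitz function $\eta$ on $\{x\ge0\}$,
$$\int\Sc\,\eta^2\le C\int\rho\,|\nu-e|^2\,|\nabla\eta|^2 .$$
\end{lemma}

\PF Set $T:=\sum_i\B\nabla\nu_i\cdot\nabla\nu_i$ and $\nu_e:=\nu\cdot e$. Let $\varphi$ have compact support in $O$. Summing the identities $Q(u_i,\nu_i\varphi)=0$ gives $Q(z,\varphi)=-\int zT\varphi$. Therefore stability, tested with $z\varphi$, reads
\begin{equation}\label{SZ}
\int z^2T\varphi^2\le\int z^2\,\B\nabla\varphi\cdot\nabla\varphi .
\end{equation}
Computing $Q(z\nu_e,z\varphi)-Q(z,z\nu_e\varphi)$, we also get
\begin{equation}\label{HM}
\int z^2\,\B\nabla\nu_e\cdot\nabla\varphi=\int z^2T\nu_e\varphi .
\end{equation}

Suppose first that $\eta$ has compact support in $O$. Take $\varphi=(1-\nu_e)\eta$ in \eqref{SZ} and $\varphi=(1-\nu_e)\eta^2$ in \eqref{HM}. Combining the two, we obtain
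$$\int z^2T(1-\nu_e)\eta^2\le\int z^2(1-\nu_e)^2\,\B\nabla\eta\cdot\nabla\eta .$$
Adding \eqref{HM} with $\varphi=\eta^2$ gives
$$\int z^2T\eta^2\le\int z^2(1-\nu_e)^2\,\B\nabla\eta\cdot\nabla\eta+2\int z^2\eta\,\B\nabla\nu_e\cdot\nabla\eta .$$
Since $|\nu|=1$, we have $|\nabla\nu_e|\le|\nabla\nu|\,|\nu-e|$. Also, $1-\nu_e\le|\nu-e|$. The claim follows from Young's inequality.

For a general $\eta$, multiply by $\min\{1,(z/\e-1)_+\}$. The additional term on the right is at most $C\int_{\{0<z<2\e\}}a|\nabla\nabla_yu|^2\eta^2$. It tends to zero with $\e$, because $a|\nabla\nabla_yu|^2$ is integrable on bounded subsets of $O$. This integrability is the usual estimate obtained from horizontal difference quotients in \eqref{eq}.\CVD

\begin{lemma}\label{PLANE}
Let $u\in\F$, with $0\in\Sigma$ and $\Sc\equiv0$. Then $u(y,x)=V(e\cdot y,x)$ for some unit vector $e$, and $V_s>0$ in the closed half-plane.
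\end{lemma}

\PF On each component of $O$, $\nu$ is equal to a constant $e'$. Then $\nabla u$ is constant along segments orthogonal to $e'$ in that component. By continuity, the component is invariant under horizontal translations orthogonal to $e'$.

Let $e:=N(0)$. Then $\Sigma$ contains $e^\perp$, so by $(\Sigma2)$ the set $\Gamma\cap B_R$ lies within $\e_* R+C$ of $e^\perp$, and by Lemma~\ref{TAIL} within $o(R)$ of it. A component with $e'\ne\pm e$ would contain a line along which $D\to+\infty$ and $\nabla u$ is a nonzero constant. This contradicts \eqref{GRAD}. Hence $u=V(e\cdot y,x)$. After possibly changing the sign of $e$, Lemmas~\ref{UP} and~\ref{TAIL} show that $V\in\mathcal A$.

Testing the minimality of $u$ on long cylinders shows that $V$ minimizes under compact perturbations. By \eqref{GLUE} with $t\to+\infty$, it follows that $J(V)=c_0$.

Any two minimizers of $J$ in $\mathcal A$ are ordered. Indeed, their maximum is again a minimizer, hence $p$-harmonic, and it agrees with one of them on an open set. In the plane, the complex gradient of a $p$-harmonic function is quasiregular \cite{BI,Man}. So a nonconstant $p$-harmonic function has isolated critical points and is analytic elsewhere, and unique continuation applies.

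Comparing $V$ with its translates, we get $V_s\ge0$. Nonconstant quasiregular maps are open, so $V_s>0$ for $x>0$. At boundary points where $\nabla V\neq0$, Hopf's lemma for the linearized problem gives $V_s>0$.

Suppose that $\nabla V$ vanishes at a boundary point, which we take as the origin. Then $f(V(0,0))=0$, so $V(0,0)=0$. The function $V^*(s,x):=-V(-s,x)$ is also a minimizer. Exchanging $V$ and $V^*$ if necessary, we may assume that $V\ge V^*$. Then $V(0,x)\ge0$, and so $V\ge0$ for $s\ge0$. As $f\ge0$ on $[0,1]$, the even extension of $V$ in $x$ is a nontrivial nonnegative $p$-supersolution in $\{s>0\}$. It vanishes at the origin, so Hopf's lemma gives $V_s(0,0)>0$. This is a contradiction.\CVD

The next lemma controls the tilt at bounded distance from the interface, including at the points where the equation degenerates.

\begin{lemma}\label{CORE}
For every $K\ge2h$ there are $K'$ and $C_K$ such that, for $y\in\Sigma$,
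$$|\II(y)|^2+\int_{B_K^+(y)}\rho\,|\nu-N(y)|^2\le C_K\int_{B_{K'}^+(y)}\Sc .$$
\end{lemma}

\PF There are $K'\ge K$ and $c>0$ such that $\int_{B_{K'}^+(y)}\Sc\le c$ implies $z\ge c$ in $B_K^+(y)$. Otherwise, a limit in $\F$ would have $\Sc\equiv0$ and a zero of $z$, against Lemma~\ref{PLANE}.

The left-hand side of the claim is bounded. So we may assume that $\kappa:=\int_{B_{K'}^+(y)}\Sc$ is small. Then the ordinary Poincar\'e inequality gives a unit vector $\bar\nu$ with $\int_{B_K^+(y)}|\nu-\bar\nu|^2\le C\kappa$.

For a unit vector $\tau\perp\bar\nu$, the function $\tau\cdot\nabla_yu$ solves the linearized equation, which has smooth uniformly elliptic coefficients near $(y,h)$. So its value and its gradient at $(y,h)$ are bounded by $C\sqrt\kappa$. Since $\nu$ is uniformly Lipschitz near $(y,h)$ and $\kappa$ is small, $N(y)$ is close to $\bar\nu$ rather than to $-\bar\nu$. Hence $|N(y)-\bar\nu|+|\II(y)|\le C\sqrt\kappa$.\CVD

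For the region far from the interface, we fix a unit vector $e$ and use
$$w:={\rm dist}\,\big(\nabla_yu,\{te:t\ge0\}\big).$$
Then $w\le z|\nu-e|\le2w$. Also, $w$ is the supremum of the solutions $\xi\cdot\nabla_yu$ over $|\xi|\le1$ with $\xi\cdot e\le0$. So $Q(w,\varphi)\le0$ for $\varphi\ge0$ with compact support in $\{\nabla u\ne0\}$.

If $D_0$ is large, then $\nabla u\ne0$ and $f'(u(y,0))\le-c$ in $\{D\ge D_0\}$. Testing with $w\zeta^2$, for $\zeta$ compactly supported in this set, gives
\begin{equation}\label{CW}
\int a|\nabla w|^2\zeta^2\,dX+\int_{\{x=0\}}w^2\zeta^2\,dy\le C\int aw^2|\nabla\zeta|^2\,dX.
\end{equation}
The same inequality holds with $u_i$ in place of $w$.

\begin{lemma}\label{AGM}
There is $\gamma>0$ such that, for $y\in\Sigma$, every unit vector $e$, and all large $K$ and $r$,
$$\int_{B_r^+(y)\cap\{D\ge K\}}\rho\,|\nu-e|^2\le C\int_{B_{2r}^+(y)}\Big(K^{-2\gamma}+\frac{D^2}{r^2}\Big)\rho\,|\nu-e|^2 .$$
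\end{lemma}

\PF Since $p>2$, we can fix $\gamma>0$ and $k<\pi/2$ with $(1+\gamma)^2<(p-1)(2k/\pi)^2$. Let $g:=\cos(ku)>0$. From \eqref{eq},
$$Q(g,\varphi)=(p-1)k^2\!\int|\nabla u|^pg\varphi-\int_{\{x=0\}}\!\big((p-1)k\sin(ku)f(u)+f'(u)g\big)\varphi .$$
The bracket is negative on $\{D\ge D_0\}$ if $D_0$ is large, because $f(\pm1)=0>f'(\pm1)$. For $\zeta$ compactly supported in this set, Picone's inequality and $Q(w,w\zeta^2)\le0$ then give
$$(p-1)k^2\int|\nabla u|^pw^2\zeta^2\le Q(w\zeta,w\zeta)\le\int w^2\,\B\nabla\zeta\cdot\nabla\zeta .$$

We choose $\zeta=H(D)\eta$, with $H(t):=t\min\{1,(t/K)^\gamma\}$, so that $0\le H'\le(1+\gamma)H/t$. By \eqref{GRAD}, as $D\to+\infty$,
$$|\nabla u|^p=\big(4/\pi^2+o(1)\big)\frac{a}{D^2},\qquad\B\nabla D\cdot\nabla D\le(1+o(1))\,a .$$
So, for $D_0$ large, the terms containing $H'$ can be absorbed. We obtain
$$\int aw^2\,\frac{H(D)^2}{D^2}\,\eta^2\le C\int aw^2H(D)^2|\nabla\eta|^2 .$$
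Finally, let $\eta$ be the product of a cutoff between $\{D\le D_0\}$ and $\{D\ge2D_0\}$, and of a cutoff between $B_r^+(y)$ and $B_{2r}^+(y)$.\CVD

\section{The rigidity result: proof of Theorem \ref{FLAT}}\label{PFLAT}

For $y\in\Sigma$, define the excess
$$E(y,r):=\min_{|e|=1}\ r^{1-n}\int_{B_r^+(y)}\rho\,|\nu-e|^2,\qquad\overline E(r):=\sup_{y\in\Sigma}E(y,r).$$
We will show first that $\overline E(r)\to0$, and then that $\overline E(r)=0$ for large $r$.

We shall use the following consequence of $(\Sigma1)$ and $(\Sigma3)$. For $F\ge0$ and $r$ large in terms of $K$,
\begin{equation}\label{COV}
\int_{B_r^+\cap\{D\le K\}}F\le C\int_{\Sigma\cap B_{r+K+2h}}\Big(\int_{B^+_{K+2h}(y)}F\Big)\,d\H^{n-1}(y).
\end{equation}

Consider a sequence $u_j\in\F$ with $0\in\Sigma(u_j)$, and radii $r_j\to+\infty$, for which the conclusion of Lemma~\ref{TAIL} holds. For $L\ge1$, set
$$\Sigma_j:=r_j^{-1}\Sigma(u_j)\cap\{|y'|<L,\ |y_n|<1\}.$$
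Let $G_j$ be the set of points of $\Sigma_j$ such that the line through them parallel to $e_n$ meets $\Sigma_j$ only once. Let $\mu_j$ be the image of $r_j^{1-n}\rho\,dX$ under $X\mapsto X/r_j$. The functions $\nu$ and $N$ are transported by the same dilation.

\begin{lemma}\label{SMALL}
For every $L$, as $j\to+\infty$,
$$\H^{n-1}(\Sigma_j\setminus G_j)+\int_{\Sigma_j}|N-e_n|^2+\int_{B_L^+}|\nu-e_n|^2\,d\mu_j\to0 .$$
Moreover, up to a subsequence, $\mu_j\rightharpoonup c\,\H^{n-1}\llcorner\Pi$ for a constant $c>0$.
\end{lemma}

\PF By Lemma~\ref{CACC} and \eqref{MASS}, $\int_{B^+_{Lr_j}}\Sc\le C_Lr_j^{n-3}$. By Lemma~\ref{CORE}, the second fundamental form of $\Sigma_j$ is then bounded in $L^2$, for every $L$. On $\Sigma_j$ we have $|\nabla y_n|^2=1-N_n^2$, $|\Delta y_n|\le C|\II|$ and $\sup|y_n|\to0$. Integrating by parts with a cutoff, we get
\begin{equation}\label{UNO}
\int_{\Sigma_j}(1-N_n^2)\to0 .
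\end{equation}

Let $y\in\Sigma_j\setminus G_j$, and let $y\pm te_n\in\Sigma_j$ with $t>0$. Then $t=o(1)$. The unit normal $e'$ of the hyperplane given by $(\Sigma2)$ at scale $t$ satisfies $|e'\cdot e_n|\le\e_*$. The projection of $r_j^{-1}\Sigma\cap B_{4t}(y)$ on that hyperplane covers a disc of radius $t$, so
$$ct^{n-1}\le\int_{r_j^{-1}\Sigma\cap B_{4t}(y)}|N\cdot e'|\le\int_{r_j^{-1}\Sigma\cap B_{4t}(y)}\Big(\sqrt{1-N_n^2}+\e_*\Big).$$
By $(\Sigma3)$ and the choice of $\e_*$, the integral of $1-N_n^2$ over this set is at least $ct^{n-1}$. Vitali's covering lemma and \eqref{UNO}, for a larger $L$, give $\H^{n-1}(\Sigma_j\setminus G_j)\to0$.

On $G_j$, the function $u_j(\cdot,h)$ passes from negative to positive values along $e_n$, so $N_n\ge0$. With \eqref{UNO}, this gives $\int_{\Sigma_j}|N-e_n|^2\to0$. The third term in the statement is treated by \eqref{COV} and Lemma~\ref{CORE} on $\{D\le K\}$, and by \eqref{TW} on $\{D\ge K\}$, letting $K\to+\infty$.

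For the last claim, we use horizontal inner variations. For every compactly supported smooth field $Y(X)\in\R^n$,
\begin{equation}\label{INN}
\frac1p\int|\nabla u|^p\,{\rm div}_yY+\int_{\{x=0\}}W(u)\,{\rm div}_yY=\sum_{k=1}^n\int a\,u_k\,\nabla u\cdot\nabla Y^k .
\end{equation}
Let $\mu$ be a limit of $\mu_j$, and let $m$ be a limit of the energy measures, rescaled in the same way. Both are supported on $\Pi$, by \eqref{GRAD} and the bound on $W$ that follows it.

Take $Y=\Phi(X/r_j)e_k$, with $\Phi$ independent of $x$ near $\Pi$. Since $\nu\to e_n$, we get
$$\int\partial_k\Phi\,dm=0\quad(k<n),\qquad\int\partial_n\Phi\,dm=\int\partial_n\Phi\,d\mu .$$
So $m$ is a constant multiple of $\H^{n-1}\llcorner\Pi$, and $\mu=m$. The constant is positive by \eqref{MASS}.\CVD

\noindent{\bf Proof of Theorem \ref{FLAT}.} By Lemma~\ref{SMALL}, $\overline E(r)\to0$ as $r\to+\infty$. If $\overline E(r)=0$ for all large $r$, then $\Sc\equiv0$, and Lemma~\ref{PLANE} gives the result.

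Suppose that this is not the case. Then we can choose $r_j\to+\infty$ and points $y_j\in\Sigma$ such that
$$\delta_j^2:=E(y_j,r_j)>0,\qquad\overline E(r)\le2\delta_j^2\quad\mbox{for all }r\ge r_j,\qquad\delta_j\to0 .$$
After a rigid motion, we obtain $u_j\in\F$ for which $y_j=0$ and the optimal direction in $E(0,r_j)$ is $e_n$. By Lemma~\ref{SMALL} and \eqref{MASS}, $e_n$ is also the direction in Lemma~\ref{TAIL}. We often omit the index $j$.

By \eqref{MASS}, the optimal directions of two nested balls of comparable radii, both at least $r$, differ by at most $C\delta$. Chaining, we find that, for $y\in\Sigma$ and $R\ge1$,
\begin{equation}\label{LOG}
\int_{B_{Rr}^+(y)}\rho\,|\nu-e_n|^2\le C\delta^2(Rr)^{n-1}\log^2\big(2+R+|y|/r\big).
\end{equation}
By Lemma~\ref{CACC}, for every $L$,
\begin{equation}\label{SB}
\int_{B_{Lr}^+}\Sc\le C_L\,\delta^2r^{n-3}.
\end{equation}

\medskip\noindent\emph{Step 1: the region far from the interface carries no excess.} We claim that, for every $L$,
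\begin{equation}\label{NOTAIL}
\lim_{K\to+\infty}\ \limsup_{j\to+\infty}\ \delta^{-2}r^{1-n}\int_{B_{Lr}^+\cap\{D\ge K\}}\rho\,|\nu-e_n|^2=0 .
\end{equation}
Define $w$ with $e=e_n$, and set $w_j(X):=\delta^{-1}r^{(4-p)/2}w(rX)$. Write $(y_n,x)=(d\sin\vartheta,d\cos\vartheta)$, with $|\vartheta|\le\pi/2$. By Lemma~\ref{TAIL}, $r^{p-2}\B(r\,\cdot)$ converges locally uniformly off $\Pi$ to a constant multiple of
$$\B_0:=d^{\,2-p}\big(I+(p-2)\,e_\vartheta\otimes e_\vartheta\big).$$

By \eqref{CW} and \eqref{LOG}, the functions $w_j$ are bounded in $H^1_{\rm loc}(\{x\ge0\}\setminus\Pi)$. Their traces tend to zero in $L^2_{\rm loc}$, since after rescaling the boundary term in \eqref{CW} has the factor $r^{p-1}$. So a subsequence converges in $L^2_{\rm loc}(\{x\ge0\}\setminus\Pi)$ to some $w_\infty\ge0$. The limit has zero trace, satisfies ${\rm div}(\B_0\nabla w_\infty)\ge0$, and
$$\int_{B_R^+(Y)}d^{\,2-p}w_\infty^2\le CR^{n-1}\log^2(2+R+|Y|)\qquad(Y\in\P\!i_0,\ R\ge1),$$
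where $\P\!i_0$ stands for the points of $\Pi$, viewed as centers in $\R^n$.

Let $\tilde w$ be the convolution of $w_\infty$ in $y'$ with a nonnegative mollifier of radius one. It has the same properties. In addition, for every $y'$,
$$\int_{\{d<2\}}d^{\,2-p}\tilde w^2\,dy_n\,dx\le C\log^2(2+|y'|).$$
We apply the local maximum principle in balls of radius $d/2$, using the former bound if $d\ge1$ and the latter if $d\le1$. This gives
\begin{equation}\label{PT}
\tilde w\le C\,d^{\,q_0}\log(2+|X|),\qquad q_0:=\frac{p-4}2\in(-1,p-1).
\end{equation}

Now
$$d^{\,p-2}\,{\rm div}(\B_0\nabla\,\cdot)=\Delta_{y'}+\partial_d^2+\frac{3-p}{d}\,\partial_d+\frac{p-1}{d^2}\,\partial_\vartheta^2 .$$
This operator multiplies $d^q\cos(k\vartheta)$ by $d^{-2}\big(q(q+2-p)-(p-1)k^2\big)$. The factor is negative if $-1<q<p-1$ and $k<1$ is close to $1$. Fix such a $k$ for $q=q_0$. For small $\e>0$, the function
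$$\Psi:=(d^{\,q_0-\e}+d^{\,q_0+\e})\cos(k\vartheta)\,(1+|X|^2)^{\e}$$
is then a positive supersolution. Indeed, the first and second logarithmic derivatives of the last factor are $O(\e/d)$ and $O(\e/d^2)$.

By \eqref{PT}, $\tilde w/\Psi\to0$ as $d\to0$ or $|X|\to+\infty$. The maximum principle gives $\tilde w\le t\Psi$ for every $t>0$. Hence $w_\infty=0$, that is,
\begin{equation}\label{OUT}
\int_{B_{Lr}^+\cap\{D\ge\theta r\}}\rho\,|\nu-e_n|^2=o(\delta^2r^{n-1})\qquad\mbox{for all }L,\theta>0 .
\end{equation}
By Lemma~\ref{AGM}, \eqref{LOG} and \eqref{OUT}, the upper limit in \eqref{NOTAIL} is at most $C_L(K^{-2\gamma}+\theta^2)$. Since $\theta$ is arbitrary, \eqref{NOTAIL} follows.

\medskip\noindent\emph{Step 2: compactness of the tilt on $\Sigma$.} On $\Sigma_j$, set $b_j:=(N-e_n)/\delta$. By Lemma~\ref{CORE}, $(\Sigma1)$, \eqref{LOG} and \eqref{SB},
\begin{equation}\label{H1}
\limsup_{j\to+\infty}\int_{\Sigma_j}|b_j|^2\le CL^{n-1}\log^2(2+L),\qquad\int_{\Sigma_j}|\nabla b_j|^2\le C_L .
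\end{equation}
We apply the Michael--Simon inequality \cite{MS} to $|b_j|^2$ times a cutoff. The mean curvature term is under control, because $|\II|=\delta|\nabla b_j|$ and $\delta|b_j|\le2$ give $|\II|\,|b_j|^2\le2|b_j|\,|\nabla b_j|$. So $|b_j|^2$ is bounded in $L^{(n-1)/(n-2)}(\Sigma_j)$, for every $L$. In particular, it is uniformly integrable.

For almost every $y'$ with $|y'|<L$, let $g_j(y')$ be the sum of $b_j\,{\rm sign}N_n$ over the points of $\Sigma_j$ above $y'$. For a test function $\varphi(y')$ and $i<n$, the area formula and Stokes' theorem give
$$\int g_j\,\partial_i\varphi\,dy'=\int_{\Sigma_j}b_jN_n\,\partial_i\varphi=-\int_{\Sigma_j}\varphi\,(N_n\partial_i-N_i\partial_n)b_j .$$
The last derivative is tangential, so $g_j$ is bounded in $BV$ by \eqref{H1}. Up to a subsequence, $g_j\to b$ in $L^1_{\rm loc}(\R^{n-1})$.

On $G_j\cap\{N_n\ge1/2\}$ we have $b_j(y)=g_j(y')$. By Lemma~\ref{SMALL}, the rest of $\Sigma_j$ has vanishing area, and $N_n\to1$ in measure. Uniform integrability then gives $b\in L^2_{\rm loc}$ and, for every continuous $\tilde b$,
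\begin{equation}\label{STR}
\int_{\Sigma_j}|b_j-\tilde b(y')|^2\to\int_{\{|y'|<L\}}|b-\tilde b|^2\,dy' .
\end{equation}
Write $b=(b^1,\dots,b^n)$. Since $1-N_n=\delta^2|b_j|^2/2$, we have $b^n=0$. Stokes' theorem also gives $\int_{\Sigma_j}(N_i\partial_k\varphi-N_k\partial_i\varphi)=0$. Dividing by $\delta$ and passing to the limit,
\begin{equation}\label{CURL}
\partial_kb^i=\partial_ib^k\qquad(i,k<n).
\end{equation}

We now transfer \eqref{STR} to the half-space. On $\{D\le K\}$ we use \eqref{COV} and Lemma~\ref{CORE}; by \eqref{SB}, the error due to $\Sc$ is $O(r^{-2})$. On $\{D\ge K\}$ we use \eqref{NOTAIL}, and also \eqref{TW} on small balls. This gives, for every $K$,
\begin{equation}\label{BULK}
\begin{split}
\limsup_{j\to+\infty}&\int_{B_L^+}\Big|\frac{\nu-e_n}{\delta}-\tilde b(y')\Big|^2d\mu_j\\
&\le C_K\int_{\{|y'|<L+1\}}|b-\tilde b|^2+CK^{2-p}\int_{\{|y'|<L+1\}}|\tilde b|^2+\e_L(K),
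\end{split}
\end{equation}
where $\e_L(K)\to0$ as $K\to+\infty$.

\medskip\noindent\emph{Step 3: the limit is harmonic.} Let $\varphi(y')$ be a test function, and let $\zeta(y_n,x)$ be a cutoff equal to $1$ near the origin. Put $\Phi(X):=\varphi(y'/r)\,\zeta(y_n/r,x/r)$ and fix $i<n$. The field $Y:=r^2(\partial_i\Phi\,e_n-\partial_n\Phi\,e_i)$ is divergence free. So \eqref{INN} reads $T_1+T_2-T_3=0$, where
\begin{align*}
T_1&:=\sum_{k<n}\int\rho\,\nu_n\nu_k\,\varphi_{ki}\,\zeta,\\
T_2&:=\int a\,u_n\,(u_n\zeta_n+u_x\zeta_x)\,\varphi_i,\\
T_3&:=r^2\int a\,u_i\,\nabla u\cdot\nabla\partial_n\Phi .
\end{align*}
Here $\varphi$, $\zeta$ and their derivatives are evaluated at $X/r$.

The integrands of $T_2$ and $T_3$ are supported in a set $A$ of the form $B_{Lr}^+\cap\{D\ge\theta r\}$. There, $\int_A|\nabla u|^p\le Cr^{n+1-p}$. Since $|u_i|\le w$, \eqref{LOG} and \eqref{CW} for $u_i$ give
$$\int_Aa\,\big(u_i^2+r^2|\nabla u_i|^2\big)\le C\delta^2r^{n-1}.$$
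We integrate by parts in $y_i$ in $T_2$, and obtain
$$|T_2|+|T_3|\le C\int_Aa\,|\nabla u|\,\big(r|\nabla u_i|+|u_i|\big)\le C\delta\,r^{n-1}\,r^{(2-p)/2}.$$
Hence $T_1=o(\delta r^{n-1})$.

In $T_1$ we may replace $\nu_n\nu_k$ by $\nu_k$, at the cost of $O(\delta^2r^{n-1})$. We then use \eqref{BULK}, taking first $K$ large and then $\tilde b$ close to $b$ in $L^2$. Together with $\mu_j\rightharpoonup c\,\H^{n-1}\llcorner\Pi$, this yields
$$\sum_{k<n}\int b^k\varphi_{ki}\,dy'=0 .$$
So $\partial_i\,{\rm div}\,b=0$, and \eqref{CURL} gives $\Delta b^i=0$.

\medskip\noindent\emph{Step 4: conclusion.} By \eqref{H1} and \eqref{STR}, the quadratic means of $b$ on large balls grow at most logarithmically. By Liouville's theorem, $b$ is constant. Since $b^n=0$, the unit vector
$$e_j:=\frac{e_n+\delta b}{|e_n+\delta b|}$$
equals $e_n+\delta b+O(\delta^2)$. We use \eqref{BULK} with $\tilde b=b$ and $L=1$, and let $K\to+\infty$. This gives
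$$\delta^2=E(0,r)\le\int_{B_1^+}|\nu-e_j|^2\,d\mu_j=o(\delta^2),$$
which is a contradiction.\CVD

\section{The symmetry result: proof of Theorem \ref{SYM}}\label{PSYM}

By Theorem~\ref{FLAT}, it is enough to check that $u$ is a minimizer and that the sets $E$ given by Lemma~\ref{BD}, for translates of $u$, are half-spaces or trivial.

In case (i), this is the classification of entire perimeter minimizers for $n\le7$; see \cite{Giu}.

In case (iii), the uniform convergence in Lemma~\ref{BD} shows that $\partial E$ is contained in the limit of the rescaled zero sets. So $\partial E$ is empty or is an entire Lipschitz minimal graph. Such a graph is a hyperplane in every dimension, by Moser's form of the Bernstein theorem; see again \cite{Giu}.

In case (ii), we first prove minimality by sliding; see \cite{AAC} for the corresponding fact for interior reactions. Set $u^t(y,x):=u(y+te_n,x)$. As $t\to\pm\infty$, $u^t$ converges locally uniformly to a bounded $p$-harmonic function with trace $\pm1$, hence to $\pm1$.

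Let $v$ minimize $J(\cdot\,;B_R^+)$ among the functions that equal $u$ on the curved boundary. By truncation we may take $|v|\le1$. Then $v$ solves \eqref{eq} in $B_R^+$ and is continuous on its closure, and $|v|<1$ there by the strong maximum principle. So $u^t>v$ for large $t$.

Suppose that, as $t$ decreases, a first contact occurs at some $t>0$. By strict monotonicity, there is no contact on the curved boundary. At a contact point we have $\nabla v=\nabla u^t\ne0$. On the flat part this holds because the horizontal gradients and the fluxes agree, and the flux is strictly monotone in the vertical derivative.

Near a contact point, $u^t-v$ therefore solves a linear uniformly elliptic problem with H\"older coefficients and a Robin condition. By the strong maximum principle and Hopf's lemma, the contact set is open. It is also closed, so it reaches the curved boundary, which is a contradiction. Thus $v\le u$, and in the same way $v\ge u$. Hence $u$ is a minimizer.

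Finally, the sets $E$ inherit the monotonicity of $u$: we have $E+te_n\subset E$ for all $t>0$. So $E$ is the epigraph of an entire generalized solution of the minimal surface equation in $\R^{n-1}$. For $n-1\le7$, the Bernstein theorem shows that $E$ is a half-space or trivial; see \cite[Chapters 16--17]{Giu} and its use in \cite{Sav1}.\CVD

\section{Further comments on the assumptions}\label{COMM}

The condition $p>2$ says that the energy $R^{n+1-p}$ carried by the bulk is of lower order than the energy $R^{n-1}$ of the interface. This is why the limit problem is the classical one for the perimeter. The same condition allows $\gamma>0$ in Lemma~\ref{AGM}, and it gives $q_0>-1$ in \eqref{PT}. The case $p=2$ is covered by \cite{Sav2}. For $p<2$ the bulk energy dominates, and our argument does not apply.

The restrictions $n\le7$ and $n\le8$ enter only in Section~\ref{PSYM}, through the theory of minimal surfaces, where they are sharp. We expect them to be sharp for \eqref{eq} as well, but we do not construct counterexamples here.

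Condition \eqref{LIM} is used only to prove minimality. So the conclusion also holds, for $n\le8$, for every nonconstant minimizer that is nondecreasing in one horizontal direction. We do not know whether \eqref{LIM} can be dropped for general monotone solutions in this range.

\begin{thebibliography}{CFFFS}
\bibitem[AAC]{AAC} G. Alberti, L. Ambrosio and X. Cabr\'e, On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property, Acta Appl. Math. 65 (2001), 9--33.
\bibitem[ABS]{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher, Phase transition with the line-tension effect, Arch. Rational Mech. Anal. 144 (1998), 1--46.
\bibitem[Ag]{Ag} S. Agmon, Lectures on exponential decay of solutions of second-order elliptic equations, Princeton University Press, 1982.
\bibitem[BI]{BI} B. Bojarski and T. Iwaniec, $p$-harmonic equation and quasiregular mappings, Banach Center Publ. 19 (1987), 25--38.
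\bibitem[CC]{CC} X. Cabr\'e and E. Cinti, Sharp energy estimates for nonlinear fractional diffusion equations, Calc. Var. Partial Differential Equations 49 (2014), 233--269.
\bibitem[CSM]{CSM} X. Cabr\'e and J. Sol\`a-Morales, Layer solutions in a half-space for boundary reactions, Comm. Pure Appl. Math. 58 (2005), 1678--1732.
\bibitem[CCo]{CCor} L. Caffarelli and A. C\'ordoba, Uniform convergence of a singular perturbation problem, Comm. Pure Appl. Math. 48 (1995), 1--12.
\bibitem[CS]{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem[CFFFS]{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.
\bibitem[DSTV]{DSTV} S. Dipierro, J. Serra, R. Tsiamis and E. Valdinoci, Stable $s$-minimal hypersurfaces in dimensions seven and eight, arXiv:2611.17249.
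\bibitem[DSV]{DSV} S. Dipierro, J. Serra and E. Valdinoci, Improvement of flatness for nonlocal phase transitions, Amer. J. Math. 142 (2020), 1083--1160.
\bibitem[FS]{FS} A. Figalli and J. Serra, On stable solutions for boundary reactions: a De Giorgi-type result in dimension $4+1$, Invent. Math. 219 (2020), 153--177.
\bibitem[Giu]{Giu} E. Giusti, Minimal surfaces and functions of bounded variation, Birkh\"auser, 1984.
\bibitem[Lie]{Lie} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem[LLW]{LLW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.
\bibitem[Man]{Man} J. J. Manfredi, $p$-harmonic functions in the plane, Proc. Amer. Math. Soc. 103 (1988), 473--479.
\bibitem[MS]{MS} J. H. Michael and L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, Comm. Pure Appl. Math. 26 (1973), 361--379.
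\bibitem[OAI]{OAI} OpenAI, A positive resolution of De Giorgi's conjecture in dimension eight, preprint, 2026.
\bibitem[Pa1]{Pal1} G. Palatucci, Phase transitions with the line tension effect: the super-quadratic case, Math. Models Methods Appl. Sci. 19 (2009), 1765--1795.
\bibitem[Pa2]{Pal2} G. Palatucci, A singular Lawson cone minimizing the fractional perimeter in dimension seven, arXiv:2611.33496.
\bibitem[Sa1]{Sav1} O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009), 41--78.
\bibitem[Sa2]{Sav2} O. Savin, Rigidity of minimizers in nonlocal phase transitions, Anal. PDE 11 (2018), 1881--1900; part II, Anal. Theory Appl. 35 (2019), 1--27.
\bibitem[SaV]{SaV} O. Savin and E. Valdinoci, Density estimates for a variational model driven by the Gagliardo norm, J. Math. Pures Appl. 101 (2014), 1--26.
\bibitem[SS]{SS} R. Schoen and L. Simon, Regularity of stable minimal hypersurfaces, Comm. Pure Appl. Math. 34 (1981), 741--797.
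\bibitem[SV1]{SV1} Y. Sire and E. Valdinoci, Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result, J. Funct. Anal. 256 (2009), 1842--1864.
\bibitem[SV2]{SV2} Y. Sire and E. Valdinoci, Rigidity results for some boundary quasilinear phase transitions, Comm. Partial Differential Equations 34 (2009), 765--784.
\bibitem[SZ]{SZ} P. Sternberg and K. Zumbrun, A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces, J. Reine Angew. Math. 503 (1998), 63--85.
\bibitem[VSS]{VSS} E. Valdinoci, B. Sciunzi and O. Savin, Flat level set regularity of $p$-Laplace phase transitions, Mem. Amer. Math. Soc. 182 (2006), no. 858.
\bibitem[Vaz]{Vaz} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. 12 (1984), 191--202.
\bibitem[Wa]{Wang} K. Wang, A new proof of Savin's theorem on Allen--Cahn equations, J. Eur. Math. Soc. 19 (2017), 2997--3051.
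\end{thebibliography}
\end{document}
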